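\documentclass[reqno,11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{a4wide}

\def\ud{\mathrm{d}}
\def\naturals{\mathbb{N}}
\def\reals{\mathbb{R}}
\def\pp{\mathsf{P}}
\def\ee{\mathsf{E}}
\def\ff{\mathsf{F}}
\def\hh{\mathsf{H}}
\def\bb{\mathsf{B}}
\def\tv{\mathrm{TV}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\title{\textbf{Exact rates of convergence in de Finetti's theorem and in the Hausdorff moment problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics subject classification.} 60F05, 60G09, 41A27, 44A60.}
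\footnotetext{\emph{Key words and phrases.} de Finetti's theorem, exchangeability, Hausdorff moment problem, Kolmogorov distance, modulus of smoothness, saturation, strong converse inequality.}}

\begin{abstract}
Let $\mu$ be the de Finetti measure of an exchangeable Bernoulli sequence, and let $\mu_n$ be the law of the mean of the first $n$ terms. We determine the order of the Kolmogorov distance $\ud_K(\mu_n;\mu)$ for every $\mu$. First, $n\,\ud_K(\mu_n;\mu)$ always converges to its own supremum. This supremum is finite if and only if $\mu$ has a density $f$ on $(0,1)$ for which $\theta(1-\theta)f(\theta)$ is Lipschitz, and it then equals $\frac12\esssup\{f+|(\theta(1-\theta)f)'|\}$. The sufficient condition of Dolera and Favaro for the rate $1/n$ is thus replaced by a necessary and sufficient one, with the best constant for each $\mu$. Second, for all $\mu$ and all $n$, the distance lies between two universal multiples of the second modulus of smoothness, at step $n^{-1/2}$, of the distribution function of $\mu$ in the arcsine scale. In particular, the exact rate for the Cantor distribution is $n^{-\log 2/\log 9}$, which answers a question of the same authors.
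\end{abstract}

\section{Introduction}

Let $\{X_n\}_{n\geq1}$ be an exchangeable sequence of Bernoulli random variables (r.v.'s), and put $S_n:=X_1+\dots+X_n$. By de Finetti's theorem (see Aldous \cite{ald}), $S_n/n$ converges almost surely to a r.v. $Y$ with values in $[0,1]$, and
\begin{equation}\label{eq:deFin}
\pp[S_n=k]=\int_0^1\binom nk\theta^k(1-\theta)^{n-k}\mu(\ud\theta)\qquad(k=0,\dots,n),
\end{equation}
where $\mu$ is the law of $Y$. We call $\mu$ the prior; it can be any probability measure on $[0,1]$. Write $\mu_n$ for the law of $S_n/n$, and $\ff_n$, $\ff$ for the distribution functions (d.f.'s) of $\mu_n$, $\mu$. The subject of this paper is the Kolmogorov distance
$$
\ud_K(\mu_n;\mu):=\sup_{x\in[0,1]}|\ff_n(x)-\ff(x)|\ .
$$
Atoms of $\mu$ at $0$ and $1$ cancel in the difference $\mu_n-\mu$, so only the restriction $\mu^\circ:=\mu(\,\cdot\cap(0,1))$ matters.

Put $V(\theta):=\theta(1-\theta)$. If $\mu^\circ$ has a density $f$ such that $Vf$ is Lipschitz on $(0,1)$, define
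\begin{equation}\label{eq:Lambda}
\Lambda(\mu):=\frac12\esssup_{\theta\in(0,1)}\big\{f(\theta)+|(Vf)'(\theta)|\big\}\ .
\end{equation}
For all other priors, define $\Lambda(\mu):=+\infty$. Our first result identifies the priors for which the rate is $1/n$, together with the best constant.

\begin{thm}\label{thm:exact}
For every prior $\mu$,
\begin{equation}\label{eq:exact}
\sup_{n\geq1}\,n\,\ud_K(\mu_n;\mu)=\lim_{n\to\infty}n\,\ud_K(\mu_n;\mu)=\Lambda(\mu)\ .
\end{equation}
In particular, $\ud_K(\mu_n;\mu)=O(1/n)$ if and only if $\mu^\circ$ has a density $f$, with distributional derivative $f'$, such that
\begin{equation}\label{eq:iff}
f\in\mathrm L^\infty(0,1)\qquad\text{and}\qquad\theta(1-\theta)f'(\theta)\in\mathrm L^\infty(0,1)\ .
\end{equation}
In this case $\Lambda(\mu)\leq\|f\|_\infty+\frac12\|Vf'\|_\infty$.
\end{thm}

The second result gives the order of the distance for all priors, including singular and atomic ones. It is stated in the arcsine scale, which stabilizes the binomial variance. For $u\in\reals$ and $t>0$, put
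$$
\Psi(u):=\mu^\circ\big([0,\sin^2(u/2)]\big),\qquad
\omega(\mu;t):=\sup_{u\in\reals,\ 0<h\leq t}|\Psi(u+h)-2\Psi(u)+\Psi(u-h)|\ .
$$

\begin{thm}\label{thm:twosided}
For every prior $\mu$ and every $n\geq1$,
\begin{equation}\label{eq:twosided}
\frac1{3302}\,\omega\big(\mu;n^{-1/2}\big)\leq\ud_K(\mu_n;\mu)\leq4\,\omega\big(\mu;n^{-1/2}\big)\ .
\end{equation}
\end{thm}

The two constants in \eqref{eq:twosided} have not been optimized. One consequence of \eqref{eq:twosided} is that, for each $\alpha\in(0,1]$, $\ud_K(\mu_n;\mu)=O(n^{-\alpha})$ if and only if $\omega(\mu;t)=O(t^{2\alpha})$ as $t\downarrow0$.

The closest earlier work is that of Dolera and Favaro \cite{DF}. Using Edgeworth expansions, they proved that $\ud_K(\mu_n;\mu)\leq C(\mu)/n$, with a constant that is not made explicit, when $\mu$ has a density $f$ satisfying
\begin{equation}\label{eq:DF}
[\theta(1-\theta)]^\gamma f'(\theta)\in\mathrm L^\infty(0,1)\qquad\text{for some }\gamma\in(0,1)\ .
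\end{equation}
Under \eqref{eq:DF} the derivative $f'$ is integrable, so $f$ extends continuously to $[0,1]$ and \eqref{eq:iff} holds. The converse fails: the density proportional to $2+\sin(\log\theta)$ satisfies \eqref{eq:iff} and has no limit at $0$. Nor is it enough to set $\gamma=1$ in \eqref{eq:DF}. For $f(\theta)=\log(1/\theta)$ the function $Vf'$ is bounded, but $n\,\ud_K(\mu_n;\mu)\to\infty$ by Theorem \ref{thm:exact}.

For the weaker Wasserstein distance, the rate $1/n$ was obtained by Goldstein and Reinert \cite{GR} for beta priors, and by Mijoule, Peccati and Swan \cite{MPS} when $Vf'$ is integrable. Beta priors, whose densities we denote by
$$
\beta(\theta;a,b):=\frac{\Gamma(a+b)}{\Gamma(a)\Gamma(b)}\theta^{a-1}(1-\theta)^{b-1},
$$
correspond to P\'olya urns. For these, Janson \cite{Jan} found the order of convergence in several metrics, including $\ud_K$. The analogous order for gamma mixtures of Poisson laws is due to Adell and de la Cal \cite{AdC}. A beta density $f$ satisfies $(Vf)'(\theta)=[a-(a+b)\theta]f(\theta)$, so Theorem \ref{thm:exact} supplies the constant.

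\begin{cor}\label{cor:beta}
For the beta prior with parameters $a,b\geq1$, the supremum and the limit of $n\,\ud_K(\mu_n;\mu)$ are both equal to
$$
\frac12\sup_{\theta\in(0,1)}\beta(\theta;a,b)\big[1+|a-(a+b)\theta|\big]\ .
$$
\end{cor}

The uniform prior gives the value $1$, which is not the smallest possible.

\begin{prp}\label{prop:best}
If $\mu(\{0,1\})=0$, then
$$
\lim_{n\to\infty}n\,\ud_K(\mu_n;\mu)\geq\frac1{4(1-\log2)}=0.8147\ldots
$$
Equality holds for exactly one such prior. Its density $f_*$ is symmetric about $1/2$ and is given by
$$
f_*(\theta)=\frac{-\theta-\log(1-\theta)}{2(1-\log2)\,\theta^2}\qquad(0<\theta\leq1/2)\ .
$$
\end{prp}

Both theorems are also statements on the Hausdorff moment problem; see Diaconis and Freedman \cite{DiaF} for its link with exchangeability. Indeed, if $m_j:=\int_0^1\theta^j\mu(\ud\theta)$, then
$$
\ff_n(x)=\sum_{k=0}^{\lfloor nx\rfloor}\sum_{j=k}^n(-1)^{j-k}\binom nj\binom jk m_j
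$$
is Hausdorff's reconstruction of $\ff$ from $m_0,\dots,m_n$. Mnatsakanov \cite{Mna} showed that its uniform error is $O(1/n)$ when $f'$ is bounded, and \eqref{eq:DF} was introduced to relax that hypothesis. Theorem \ref{thm:exact} gives the saturation class of the reconstruction, and Theorem \ref{thm:twosided} gives the order of its error for every moment sequence. Like \cite{Mna}, we start from the representation of $\ff_n$ as a beta average of $\ff$. No normal approximation is needed: the upper bound in Theorem \ref{thm:exact} comes from Jensen's inequality in the variable $1/\theta$.

In the terminology of Ditzian and Ivanov \cite{DI}, the first inequality in \eqref{eq:twosided} is a strong converse inequality of type A. Such inequalities were proved for Bernstein polynomials by Totik \cite{Tot} and by Knoop and Zhou \cite{KZ}, and for Kantorovich polynomials by Gonska and Zhou \cite{GZ}. Probabilistic approaches were developed by Adell and Sang\"uesa \cite{AS}, Sang\"uesa \cite{San} and Adell and C\'ardenas-Morales \cite{ACM}. Those theorems concern other operators, and we do not use them. We do borrow their general plan, which is to bound a weighted second derivative of an approximant by the approximation error plus a fraction of itself. Here the plan is carried out on the probabilities \eqref{eq:deFin}, with an additional step because $\ff$ may jump at the same points as $\ff_n$. The test functions in Section \ref{sec2} and the Steklov means in Section \ref{sec3} are classical devices; see DeVore and Lorentz \cite{DL}.

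Our last statement concerns priors with a $\gamma$-H\"older d.f. Dolera and Favaro \cite[Proposition 1.2]{DF} proved the bound $O(n^{-\gamma/2})$ for them, mentioned the Cantor function as an example, and left the sharp rate as an open problem. Their exponent turns out to be optimal for every $\gamma\in(0,1]$. For $r\in(0,1/2)$, the Cantor distribution with ratio $r$ is the law of $(1-r)\sum_{i\geq0}\varepsilon_ir^i$, where the $\varepsilon_i$'s are independent and uniform on $\{0,1\}$. We write $a_n\asymp b_n$ when $a_n/b_n$ is bounded away from $0$ and $\infty$.

\begin{prp}\label{prop:Holder}
\begin{enumerate}
\item[i)] For $\gamma\in(0,1)$, one has $\ud_K(\mu_n;\mu)=O(n^{-\gamma/2})$ if and only if $\Psi$ is $\gamma$-H\"older.
\item[ii)] For $\gamma\in(0,1)$, the Cantor distribution with ratio $2^{-1/\gamma}$ has a $\gamma$-H\"older d.f. and satisfies $\ud_K(\mu_n;\mu)\asymp n^{-\gamma/2}$. The same holds for $\gamma=1$ and the uniform distribution on $[0,1/2]$.
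\end{enumerate}
In particular, $\ud_K(\mu_n;\mu)\asymp n^{-\log2/\log9}$ when $\ff$ is the classical Cantor function.
\end{prp}

Sections \ref{sec2} and \ref{sec3} contain the proofs of the two theorems, each preceded by its lemmas. The two propositions are proved in the appendix.

\section{Proof of Theorem \ref{thm:exact}}\label{sec2}

If $\mu((0,1))=0$, then $\ud_K(\mu_n;\mu)$, $\Lambda(\mu)$ and $\omega(\mu;t)$ all vanish. Otherwise, replacing $\mu$ by $\mu^\circ/\mu((0,1))$ divides the three quantities by the same number. \emph{In Sections \ref{sec2} and \ref{sec3} we may and do assume that $\mu(\{0,1\})=0$.}

We write $d_n:=\ud_K(\mu_n;\mu)$ and $\|h\|:=\sup|h|$. For Lipschitz $h$, we put $\tv(h):=\int_0^1|h'(\theta)|\ud\theta$. Let
$$
p_{m,k}(\theta):=\binom mk\theta^k(1-\theta)^{m-k},\qquad\bb_mh:=\sum_{k=0}^mh(k/m)\,p_{m,k}\ ,
$$
so that \eqref{eq:deFin} reads $\int h\,\ud\mu_n=\int\bb_nh\,\ud\mu$. If $\nu_1,\nu_2$ are probability measures on $[0,1]$ and $h$ is Lipschitz, then $\int h\,\ud(\nu_1-\nu_2)=-\int_0^1h'(x)\,(\nu_1-\nu_2)([0,x])\ud x$, whence
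\begin{equation}\label{eq:parts}
\Big|\int h\,\ud(\nu_1-\nu_2)\Big|\leq\tv(h)\,\ud_K(\nu_1;\nu_2)\ .
\end{equation}

For $j=1,\dots,n$, let $Z_j$ be the $j$-th smallest of $n$ independent uniform r.v.'s on $(0,1)$. Its density is $\beta_j:=\beta(\,\cdot\,;j,n+1-j)=np_{n-1,j-1}$. Integrating the identity $\sum_{i\leq k}p_{n,i}(\theta)=\pp[Z_{k+1}\geq\theta]$ with respect to $\mu$ gives the familiar formula (see \cite{DF,Mna})
\begin{equation}\label{eq:betarep}
\ff_n(k/n)=\ee[\ff(Z_{k+1})]\qquad(k=0,\dots,n-1)\ .
\end{equation}
We also recall that, for positive integers $a$ and $b$,
\begin{equation}\label{eq:logmoment}
\int_0^1\beta(y;a,b)\log y\,\ud y=-\sum_{i=a}^{a+b-1}\frac1i\ .
\end{equation}
For $i\geq2$, put $\rho_i:=\log\frac i{i-1}-\frac1i$. Convexity of $1/x$ gives $\frac2{2i-1}\leq\log\frac i{i-1}\leq\frac12\big(\frac1{i-1}+\frac1i\big)$, and hence
\begin{equation}\label{eq:rho}
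\frac1{2i-1}-\frac1{2i+1}\leq\frac1{i(2i-1)}\leq\rho_i\leq\frac1{2(i-1)}-\frac1{2i}\ .
\end{equation}

The first lemma relates the two descriptions of the class of priors in Theorem \ref{thm:exact}.

\begin{lem}\label{lm:class}
A probability density $f$ on $(0,1)$ satisfies \eqref{eq:iff} if and only if $Vf$ has a Lipschitz version. In that case $\Lambda(\mu)\leq\|f\|_\infty+\frac12\|Vf'\|_\infty$ for the corresponding prior.
\end{lem}

\begin{proof}
If $Vf$ is Lipschitz with constant $L$, it has limits at $0$ and $1$, and these vanish because $f$ is integrable. Thus $V(\theta)f(\theta)\leq L\min\{\theta,1-\theta\}$, so that $f\leq2L$. All the assertions now follow from the distributional identity $(Vf)'=(1-2\theta)f+Vf'$.
\end{proof}

Call a function $G$ \emph{admissible} if it is Lipschitz on $[0,1]$ and continuously differentiable on $(0,1)$, and if $VG'$ is Lipschitz on $(0,1)$. For such a function, put
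$$
\lambda(G):=\frac12\esssup_{(0,1)}\big\{|G'|+|(VG')'|\big\}\ ,
$$
and note that, almost everywhere,
\begin{equation}\label{eq:factor}
G'+(VG')'=\frac{1-x}x\,(x^2G')'\ .
\end{equation}
We shall compare $G$ with the function
\begin{equation}\label{eq:T}
T(x):=\frac{1-x}x\log(1-x),\qquad T(0):=-1,\quad T(1):=0\ .
\end{equation}
It is continuous on $[0,1]$ and satisfies $x^2T'(x)=-x-\log(1-x)$. Hence $T'+(VT')'=1$ on $(0,1)$.

\begin{lem}\label{lm:jensen}
If $G$ is admissible and $0\leq k\leq n-1$, then $\ee[G(Z_{k+1})]-G(k/n)\leq\lambda(G)/n$.
\end{lem}

\begin{proof}
Put $U:=2\lambda(G)T-G$. By \eqref{eq:factor}, the locally Lipschitz function $x^2U'(x)$ is non-decreasing on $(0,1)$. It tends to $0$ as $x\downarrow0$, so $U$ is non-decreasing. Moreover, $y\mapsto U(1/y)$ is convex on $(1,\infty)$, since its derivative is $-x^2U'(x)$ evaluated at $x=1/y$. It follows that
$$
\ee[U(Z_{k+1})]\geq U(k/n)\ .
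$$
For $k=0$ this is due to monotonicity. For $k\geq1$ it is Jensen's inequality, because $\ee[1/Z_{k+1}]=n/k$. It therefore suffices to prove
\begin{equation}\label{eq:Tbound}
\ee[T(Z_{k+1})]-T(k/n)\leq\frac1{2n}\ .
\end{equation}

Let $k\geq1$. We have $\frac{1-x}x\beta_{k+1}(x)=\frac{n-k}k\beta(1-x;n-k+1,k)$. By \eqref{eq:logmoment} and \eqref{eq:rho}, the left-hand side of \eqref{eq:Tbound} is
$$
\frac{n-k}k\Big[\log\frac n{n-k}-\sum_{i=n-k+1}^n\frac1i\Big]=\frac{n-k}k\sum_{i=n-k+1}^n\rho_i\leq\frac{n-k}{2k}\Big(\frac1{n-k}-\frac1n\Big)=\frac1{2n}\ .
$$
For $k=0$, it is
$$
1+n\int_0^1\frac{s^n\log s}{1-s}\,\ud s=1-n\sum_{i>n}\frac1{i^2}\ .
$$
The trapezoidal rule overestimates the integral of a convex function, so $\frac1n=\int_n^\infty x^{-2}\ud x\leq\frac1{2n^2}+\sum_{i>n}i^{-2}$. This gives \eqref{eq:Tbound} for $k=0$ as well.
\end{proof}

The next lemma yields the upper bounds of both theorems.

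\begin{lem}\label{lm:upper}
For every admissible $G$ and every $n\geq1$, one has $d_n\leq2\|\ff-G\|+\lambda(G)/n$.
\end{lem}

\begin{proof}
The function $\ff_n$ is constant on each interval $[k/n,(k+1)/n)$, and $\ff$ is non-decreasing. So the supremum of $\ff_n-\ff$ is attained at a point $k/n$. The difference vanishes for $k=n$. For $k<n$, \eqref{eq:betarep} and Lemma \ref{lm:jensen} give
$$
\ff_n(k/n)-\ff(k/n)\leq2\|\ff-G\|+\ee[G(Z_{k+1})]-G(k/n)\leq2\|\ff-G\|+\frac{\lambda(G)}n\ .
$$
To bound $\ff-\ff_n$, apply this to the sequence $\{1-X_i\}_{i\geq1}$. The corresponding d.f.'s are $\overline\ff(x)=1-\ff((1-x)-)$ and $\overline\ff_n(x)=1-\ff_n((1-x)-)$, so that $\sup(\overline\ff_n-\overline\ff)=\sup(\ff-\ff_n)$. The function $\overline G(x):=1-G(1-x)$ is admissible, with $\lambda(\overline G)=\lambda(G)$. Finally, $\|\overline\ff-\overline G\|\leq\|\ff-G\|$, because $G$ is continuous and $\ff(0)=0$.
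\end{proof}

We can now prove Theorem \ref{thm:exact}. If $\Lambda(\mu)<\infty$, then $\ff$ is admissible and $\lambda(\ff)=\Lambda(\mu)$. Lemma \ref{lm:upper} with $G=\ff$ gives $\sup_nnd_n\leq\Lambda(\mu)$, an inequality which is trivial when $\Lambda(\mu)=\infty$. In view of Lemma \ref{lm:class}, it remains to show that
\begin{equation}\label{eq:liminf}
\Lambda(\mu)\leq\ell:=\liminf_{n\to\infty}nd_n\ ,
\end{equation}
and we may suppose that $\ell<\infty$.

Take $\chi\in\mathrm C_c^\infty(0,1)$ and put $h(\theta):=\int_0^\theta\chi(x)\ud x$. Given $Y=\theta$, the r.v. $S_n/n$ has mean $\theta$, variance $V(\theta)/n$, and third absolute central moment $O(n^{-3/2})$ uniformly in $\theta$. Taylor's formula thus gives Voronovskaya's relation $n(\bb_nh-h)\to\frac12V\chi'$, uniformly on $[0,1]$. Consequently,
\begin{equation}\label{eq:weak}
n\int_0^1\chi\,(\ff_n-\ff)\,\ud x=-n\int(\bb_nh-h)\,\ud\mu\ \longrightarrow\ -\frac12\int V\chi'\,\ud\mu\ .
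\end{equation}
It follows that $|\int V\chi'\,\ud\mu|\leq2\ell\int_0^1|\chi|\,\ud x$ for every such $\chi$. The distributional derivative of the measure $V(\theta)\mu(\ud\theta)$ on $(0,1)$ is therefore a function $g\in\mathrm L^\infty(0,1)$. In other words, $\mu$ has a density $f$ such that $Vf$ is Lipschitz and $(Vf)'=g$. The limit in \eqref{eq:weak} equals $\frac12\int_0^1\chi g\,\ud x$.

The term $f$ in \eqref{eq:Lambda} comes from the lattice. Since $f$ is continuous on $(0,1)$, we have
$$
n\big[\ff(x)-\ff(\lfloor nx\rfloor/n)\big]=(nx-\lfloor nx\rfloor)f(x)+o(1)
$$
uniformly on the support of $\chi$. The function $nx-\lfloor nx\rfloor$ has mean $1/2$ on each interval $[k/n,(k+1)/n)$, and $\chi f$ is uniformly continuous. Together with \eqref{eq:weak}, this gives
$$
n\int_0^1\chi(x)\big[\ff_n(x)-\ff(\lfloor nx\rfloor/n)\big]\ud x\ \longrightarrow\ \frac12\int_0^1\chi\,(f+g)\,\ud x\ .
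$$
The expression in square brackets is at most $d_n$, because $\ff_n(x)=\ff_n(\lfloor nx\rfloor/n)$. Letting $\chi$ range over non-negative test functions, we obtain $f+g\leq2\ell$ almost everywhere. Passing to $\{1-X_i\}_{i\geq1}$ leaves $d_n$ unchanged and replaces $f(\theta)$, $g(\theta)$ by $f(1-\theta)$, $-g(1-\theta)$. So $f-g\leq2\ell$ almost everywhere too. This proves \eqref{eq:liminf} and the theorem. \qed

\section{Proof of Theorem \ref{thm:twosided}}\label{sec3}

The lower bound rests on two lemmas, one for the binomial law and one for the beta law. Each says that the error made on a tent function is dominated pointwise by the kernel of the law, and accounts for about half of the mass of that kernel. For $a\in(0,1)$, the tent function is
\begin{equation}\label{eq:tent}
\psi_a(\theta):=\min\Big\{\frac\theta a,\frac{1-\theta}{1-a}\Big\}=\frac\theta a-\frac{(\theta-a)_+}{V(a)}\qquad(\theta\in[0,1])\ .
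\end{equation}

We need two elementary bounds. If $h\geq0$ is bounded and unimodal on $(0,1)$, then
\begin{equation}\label{eq:riemann}
\Big|\sum_{i=1}^{m-1}h(i/m)-m\int_0^1h(x)\ud x\Big|\leq\|h\|\ .
\end{equation}
Indeed, each set $\{h>s\}$ is an interval, so the number of points $i/m$ in it differs by at most $1$ from $m$ times its length. Integration over $s\in(0,\|h\|)$ gives \eqref{eq:riemann}. Next, the remainder $r_m$ in Stirling's formula $m!=\sqrt{2\pi m}\,(m/e)^me^{r_m}$ is positive and decreasing. Hence, for $1\leq k\leq m-1$,
\begin{equation}\label{eq:stirling}
\|p_{m,k}\|=p_{m,k}(k/m)\leq\sqrt{\frac m{2\pi k(m-k)}}\qquad\text{and}\qquad\|p_{m,k}\|\leq\frac12\ .
\end{equation}
The second inequality follows from the first if $m\geq3$, and it is an equality if $m=2$.

\begin{lem}\label{lm:binomial}
Let $1\leq k\leq m-1$, $a:=k/m$ and $\tau_{m,k}:=\psi_a-\bb_m\psi_a$. Then:
\begin{enumerate}
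\item[i)] $0\leq\tau_{m,k}\leq p_{m,k}$ on $[0,1]$, and $\tau_{m,k}(a)=p_{m,k}(a)$;
\item[ii)] $\tv(\tau_{m,k})=\tv(p_{m,k})=2p_{m,k}(a)\leq1$;
\item[iii)] $\sum_{i=0}^m(p_{m,k}-\tau_{m,k})(i/m)\leq\frac12+p_{m,k}(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\psi_a$ is concave, $\tau_{m,k}\geq0$. Summing the relations
$$
(i-m\theta)p_{m,i}(\theta)=\theta\big[(m-i+1)p_{m,i-1}(\theta)-(m-i)p_{m,i}(\theta)\big]
$$
over $i>k$ gives de Moivre's identity $\sum_{i>k}(i-m\theta)p_{m,i}(\theta)=(m-k)\theta p_{m,k}(\theta)$; see Diaconis and Zabell \cite{DZ}. For $\theta\leq a$, \eqref{eq:tent} then yields
$$
V(a)\tau_{m,k}(\theta)=\sum_{i>k}\Big(\frac im-a\Big)p_{m,i}(\theta)\leq\sum_{i>k}\Big(\frac im-\theta\Big)p_{m,i}(\theta)=(1-a)\theta p_{m,k}(\theta)\leq V(a)p_{m,k}(\theta),
$$
with equalities at $\theta=a$. The case $\theta\geq a$ follows from $\tau_{m,k}(\theta)=\tau_{m,m-k}(1-\theta)$. This proves i).

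The operator $\bb_m$ preserves concavity, so $\tau_{m,k}$ is convex on $[0,a]$ and on $[a,1]$. Being non-negative and zero at $0$ and $1$, it is non-decreasing on the first interval and non-increasing on the second. The function $p_{m,k}$ has the same monotonicity and the same values at $0$, $a$ and $1$. Point ii) follows, by \eqref{eq:stirling}.

Each $p_{m,i}$ has integral $1/(m+1)$, and $\sum_i\psi_a(i/m)=m/2$. Thus the integral of $\tau_{m,k}$ is $\frac12-\frac m{2(m+1)}=\frac1{2(m+1)}$. As $\tau_{m,k}$ is convex between consecutive points $i/m$, the trapezoidal rule gives $\sum_i\tau_{m,k}(i/m)\geq\frac m{2(m+1)}$. By \eqref{eq:riemann}, $\sum_ip_{m,k}(i/m)\leq\frac m{m+1}+p_{m,k}(a)$. Subtraction gives iii).
\end{proof}

From now on $n$ is fixed, and we put
$$
N:=n+1,\qquad x_j:=\frac jN,\qquad v_j:=NV(x_j)=\frac{j(N-j)}N\qquad(j=0,\dots,N)\ .
$$
Note that $\ee[Z_j]=x_j$ for $j=1,\dots,n$.

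\begin{lem}\label{lm:beta}
Let $1\leq j\leq n$. Put $\kappa_j(t):=\psi_t(x_j)-\ee[\psi_t(Z_j)]$ for $t\in(0,1)$, and $h_j(t):=(t-x_j)\beta_j(t)$ for $t\in[0,1]$. Then:
\begin{enumerate}
\item[i)] $h_j=-\frac1N(V\beta_j)'=v_j(p_{n,j}-p_{n,j-1})$, and $\tv(h_j)\leq4$;
\item[ii)] $0\leq\kappa_j\leq\beta_j/N\leq v_j^{-1/2}$ on $(0,1)$;
\item[iii)] $\displaystyle\sum_{i=1}^n\Big[\frac{\beta_j(x_i)}N-\kappa_j(x_i)\Big]\leq\frac12+\frac1{4v_j}+\frac2{\sqrt{v_j}}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first identity in i) is obtained by differentiating $t^j(1-t)^{N-j}$. The second follows from $t-x_j=(1-x_j)t-x_j(1-t)$, together with $t\beta_j=jp_{n,j}$ and $(1-t)\beta_j=(N-j)p_{n,j-1}$. If $n=1$, then $\tv(h_1)=1$. If $n\geq2$, the mode of $\beta_j$ is $y_j:=(j-1)/(n-1)$, and $|y_j-x_j|=\frac{|2j-N|}{N(N-2)}\leq\frac1N$. Integration by parts gives
$$
\int_0^1|t-y_j|\,|\beta_j'(t)|\ud t=-\int_0^1(t-y_j)\beta_j'(t)\ud t=1\ .
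$$
Since $\tv(\beta_j)\leq2\|\beta_j\|\leq2n$, we get $\tv(h_j)\leq1+\int_0^1|t-x_j|\,|\beta_j'(t)|\ud t\leq2+2n/N\leq4$.

We turn to ii). Concavity of $\psi_t$ gives $\kappa_j\geq0$. For $t\leq x_j$, \eqref{eq:tent} and i) give
$$
V(t)\kappa_j(t)=\ee[(t-Z_j)_+]\leq\int_0^t(x_j-s)\beta_j(s)\ud s=\frac{V(t)\beta_j(t)}N\ .
$$
The case $t\geq x_j$ follows from $\kappa_j(t)=\kappa_{N-j}(1-t)$. If $j\in\{1,n\}$, then $\beta_j/N<1$ and $v_j<1$, so the last inequality in ii) holds. Otherwise $j-1\geq j/2$ and $n-j\geq(N-j)/2$, and \eqref{eq:stirling} gives $\beta_j/N\leq\|p_{n-1,j-1}\|\leq\sqrt{2/(\pi v_j)}\leq v_j^{-1/2}$.

For iii), note that $\kappa_j(t)=\ee[(1-Z_j/t)_+]/(1-t)$ is non-decreasing on $(0,x_j]$. By symmetry, $\kappa_j$ is non-increasing on $[x_j,1)$. Applying \eqref{eq:riemann} with $m=N$ to $\beta_j/N$ and to $\kappa_j$, we bound the sum in iii) by
\begin{equation}\label{eq:sumbound}
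1-N\int_0^1\kappa_j(t)\ud t+\frac2{\sqrt{v_j}}\ .
\end{equation}
Now $\int_0^1\psi_t(x)\ud t=-x\log x-(1-x)\log(1-x)$, and $1-Z_j$ has the law of $Z_{N-j}$. Therefore $N\int_0^1\kappa_j(t)\ud t=A_j+A_{N-j}$, where $A_j:=N\big(\ee[Z_j\log Z_j]-x_j\log x_j\big)$. From $t\beta_j(t)=x_j\beta(t;j+1,N-j)$, \eqref{eq:logmoment} and \eqref{eq:rho}, we obtain
$$
A_j=j\sum_{i=j+1}^N\rho_i\geq\frac{2j(N-j)}{(2j+1)(2N+1)}\geq\frac{N-j}{2N}\Big(1-\frac1{2j}-\frac1{2N}\Big)\ .
$$
Hence
$$
A_j+A_{N-j}\geq\frac12-\frac1{4N}\Big(\frac{N-j}j+\frac j{N-j}+1\Big)\geq\frac12-\frac1{4v_j}\ ,
$$
and iii) follows from \eqref{eq:sumbound}.
\end{proof}

We use these lemmas to show that $d_n$ controls the probabilities \eqref{eq:deFin} and their weighted increments. Put
$$
q_k:=\pp[S_n=k],\qquad Q:=\max_{0\leq k\leq n}q_k,\qquad w_j:=v_j(q_j-q_{j-1}),\qquad W:=\max_{1\leq j\leq n}|w_j|\ .
$$
If $\ff$ is continuous, it is clear that $Q\leq2d_n$. The next lemma allows $\mu$ to have atoms at the points $k/n$.

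\begin{lem}\label{lm:Q}
One has $Q\leq14d_n$.
\end{lem}

\begin{proof}
Since $\mu(\{0,1\})=0$, both $q_0$ and $q_n$ are at most $d_n$. We may thus suppose that $Q=q_k$ with $1\leq k\leq n-1$. Put $a:=k/n$, $p:=p_{n,k}$ and $\tau:=\tau_{n,k}$. By \eqref{eq:parts},
$$
\int\tau\,\ud\mu=\int\psi_a\,\ud(\mu-\mu_n)\leq2d_n\ .
$$
Points i) and ii) of Lemma \ref{lm:binomial} and another use of \eqref{eq:parts} give
\begin{equation}\label{eq:pQ}
p(a)Q\leq\int\tau\,\ud\mu_n\leq3d_n\ .
\end{equation}
Since $p-\tau\geq0$ and each atom of $\mu_n$ has mass at most $Q$, points ii) and iii) of the same lemma yield
$$
Q=\int p\,\ud\mu\leq\int p\,\ud\mu_n+d_n\leq\int(p-\tau)\,\ud\mu_n+4d_n\leq\Big(\frac12+p(a)\Big)Q+4d_n\ .
$$
By \eqref{eq:pQ}, the right-hand side is at most $Q/2+7d_n$.
\end{proof}

Let $c_j:=q_0+\dots+q_{j-1}$ for $j=0,\dots,N$, so that $c_0=0$ and $c_N=1$. Let $\hh$ be the d.f. that equals $c_j$ at $x_j$ and is affine between these points. Its slope on $[x_k,x_{k+1}]$ is $Nq_k$, and
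\begin{equation}\label{eq:H}
\hh(x)=x-\sum_{i=1}^nw_i\psi_{x_i}(x)\ .
\end{equation}
Indeed, the two sides are piecewise affine, agree at $0$ and $1$, and have the same jump of slope $N(q_i-q_{i-1})=w_i/V(x_i)$ at each $x_i$. If $x\in[x_k,x_{k+1})$, then $k-1\leq nx<k+1$, so that $\ff_n(x)\in\{c_k,c_{k+1}\}$, while $\hh(x)\in[c_k,c_{k+1}]$. Thus $\|\hh-\ff_n\|\leq Q$, and
\begin{equation}\label{eq:HF}
\|\hh-\ff\|\leq d_n+Q\ .
\end{equation}

\begin{lem}\label{lm:W}
One has $W\leq37Q+20d_n$.
\end{lem}

\begin{proof}
Choose $j$ with $|w_j|=W$. By \eqref{eq:betarep}, $\ee[\ff(Z_j)]=c_j=\hh(x_j)$. So \eqref{eq:H} gives
$$
\sum_{i=1}^nw_i\kappa_j(x_i)=\ee[\hh(Z_j)]-\hh(x_j)=\ee[(\hh-\ff)(Z_j)]\ ,
$$
and, by \eqref{eq:HF},
\begin{equation}\label{eq:first}
\Big|\sum_{i=1}^nw_i\kappa_j(x_i)\Big|\leq d_n+Q\ .
\end{equation}
The two expressions for $h_j$ in point i) of Lemma \ref{lm:beta} give $\int h_j\,\ud\mu=w_j$ and
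$$
\int h_j\,\ud\hh=-\sum_{k=0}^nq_k\big[(V\beta_j)(x_{k+1})-(V\beta_j)(x_k)\big]=\sum_{i=1}^nw_i\frac{\beta_j(x_i)}N\ .
$$
Since $\tv(h_j)\leq4$, it follows from \eqref{eq:parts} and \eqref{eq:HF} that
\begin{equation}\label{eq:second}
\Big|w_j-\sum_{i=1}^nw_i\frac{\beta_j(x_i)}N\Big|\leq4(d_n+Q)\ .
\end{equation}
The numbers $\beta_j(x_i)/N-\kappa_j(x_i)$ are non-negative by point ii) of Lemma \ref{lm:beta}. Combining \eqref{eq:first} and \eqref{eq:second} with point iii), we get
$$
W\leq\Big|\sum_{i=1}^nw_i\Big[\frac{\beta_j(x_i)}N-\kappa_j(x_i)\Big]\Big|+5(d_n+Q)\leq\Big(\frac12+\frac1{4v_j}+\frac2{\sqrt{v_j}}\Big)W+5(d_n+Q)\ .
$$
Finally, $W=v_j|q_j-q_{j-1}|\leq v_jQ$. Hence $W/(4v_j)\leq Q/4$ and $2W/\sqrt{v_j}\leq2\sqrt{WQ}\leq W/4+4Q$. We arrive at $W\leq\frac34W+\frac{37}4Q+5d_n$, which is the claim.
\end{proof}

We now prove Theorem \ref{thm:twosided}, writing $\omega:=\omega(\mu;n^{-1/2})$. Under the substitution $x=\sin^2(u/2)$ we have
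$$
\Psi(u)=\ff(x),\qquad\frac{\ud x}{\ud u}=\frac{\sin u}2,\qquad\Big(\frac{\ud x}{\ud u}\Big)^2=V(x),\qquad\frac{\ud^2x}{\ud u^2}=\frac{\cos u}2\ .
$$

For the lower bound, consider the polynomial $P:=\bb_N\hh=\sum_{j=0}^Nc_jp_{N,j}$. By \eqref{eq:H}, $P-\hh=\sum_{i=1}^nw_i\tau_{N,i}$. Point i) of Lemma \ref{lm:binomial} then gives $|P-\hh|\leq W\sum_ip_{N,i}\leq W$, so that
\begin{equation}\label{eq:PF}
\|P-\ff\|\leq d_n+Q+W\ .
\end{equation}
Differentiating $P$ and using $N(N-1)Vp_{N-2,j-1}=j(N-j)p_{N,j}$, we find
$$
P'=N\sum_{k=0}^nq_kp_{n,k},\qquad VP''=N\sum_{j=1}^nw_jp_{N,j}\ .
$$
The smooth function $\widetilde P(u):=P(\sin^2(u/2))$ therefore satisfies
$$
|\widetilde P''(u)|=\Big|V(x)P''(x)+\frac{\cos u}2P'(x)\Big|\leq N\Big(W+\frac Q2\Big)\qquad(u\in\reals)\ .
$$
Split $\Psi=(\Psi-\widetilde P)+\widetilde P$ in the definition of $\omega$. By \eqref{eq:PF} and $N\leq2n$,
$$
\omega\leq4\|P-\ff\|+\frac1n\|\widetilde P''\|\leq4d_n+5Q+6W\ .
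$$
Lemmas \ref{lm:Q} and \ref{lm:W} give $Q\leq14d_n$ and $W\leq538d_n$. Hence $\omega\leq3302\,d_n$.

For the upper bound, put $t:=n^{-1/2}$ and introduce the Steklov mean
$$
\widetilde G(u):=\frac1{t^2}\int_{-t}^t(t-|h|)\Psi(u+h)\ud h\ .
$$
Pairing $h$ with $-h$ shows that $\|\widetilde G-\Psi\|\leq\omega/2$. The function $\widetilde G$ has a Lipschitz derivative, and $\widetilde G''(u)=t^{-2}[\Psi(u+t)-2\Psi(u)+\Psi(u-t)]$ almost everywhere. Thus $|\widetilde G''|\leq n\omega$ almost everywhere. Like $\Psi$, the function $\widetilde G$ is symmetric about $0$ and about $\pi$, so its derivative vanishes at these points. Consequently,
$$
|\widetilde G'(u)|\leq n\omega\min\{u,\pi-u\}\qquad(u\in[0,\pi])\ .
$$
Define $G$ on $[0,1]$ by $G(\sin^2(u/2)):=\widetilde G(u)$ for $u\in[0,\pi]$. Then $\|\ff-G\|\leq\omega/2$, and
$$
G'(x)=\frac{2\widetilde G'(u)}{\sin u},\qquad(VG')'(x)=\widetilde G''(u)+\widetilde G'(u)\cot u\ ,
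$$
the second identity holding almost everywhere. On $(0,\pi/2]$ one has $u/\sin u\leq\pi/2$ and $u\cot u\leq1$. Hence $|G'|\leq\pi n\omega$, and the locally Lipschitz function $VG'$ satisfies $|(VG')'|\leq2n\omega$. So $G$ is admissible, with $\lambda(G)\leq(1+\pi/2)n\omega$. Lemma \ref{lm:upper} gives $d_n\leq(2+\pi/2)\omega\leq4\omega$. \qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}

\subsection{Proof of Proposition \ref{prop:best}}

By Theorem \ref{thm:exact} the limit is $\Lambda:=\Lambda(\mu)$, which we may suppose finite. Let $T$ be as in \eqref{eq:T}. Identity \eqref{eq:factor} gives $(\theta^2f)'\leq2\Lambda(\theta^2T')'$ almost everywhere. Both $\theta^2f$ and $\theta^2T'$ tend to zero at $0$, so $f(\theta)\leq2\Lambda T'(\theta)$. By reflection, $f(\theta)\leq2\Lambda T'(1-\theta)$. Using the first bound on $(0,1/2]$ and the second on $[1/2,1)$, we obtain
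$$
1=\int_0^1f(\theta)\ud\theta\leq4\Lambda\,[T(1/2)-T(0)]=4\Lambda(1-\log2)\ .
$$
Equality forces $f(\theta)=cT'(\min\{\theta,1-\theta\})$ with $c:=1/[2(1-\log2)]$, that is, $f=f_*$.

Conversely, $f_*$ is a probability density and $Vf_*$ is Lipschitz. On $(0,1/2)$ we have $T'(\theta)=\sum_{i\geq0}\theta^i/(i+2)\leq1$, and therefore $(Vf_*)'=c(1-T')\geq0$. Thus $f_*+|(Vf_*)'|=c$ on $(0,1/2)$, and on $(1/2,1)$ by symmetry. The corresponding prior has $\Lambda=c/2$. \qed

\subsection{Proof of Proposition \ref{prop:Holder}}

If $\Psi$ is $\gamma$-H\"older for some $\gamma\in(0,1]$, then $\omega(\mu;t)=O(t^\gamma)$, and Theorem \ref{thm:twosided} gives $\ud_K(\mu_n;\mu)=O(n^{-\gamma/2})$. Conversely, suppose that this rate holds with $\gamma<1$. The function $\omega(\mu;\cdot)$ is non-decreasing and bounded, so Theorem \ref{thm:twosided} gives $\omega(\mu;t)\leq Ct^\gamma$ for all $t>0$. We conclude by Marchaud's argument. Put $\omega_1(h):=\sup_u|\Psi(u+h)-\Psi(u)|\leq1$. The identity
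$$
2[\Psi(u+h)-\Psi(u)]=[\Psi(u+2h)-\Psi(u)]-[\Psi(u+2h)-2\Psi(u+h)+\Psi(u)]
$$
gives $\omega_1(h)\leq\frac12\omega_1(2h)+\frac12\omega(\mu;h)$. By iteration,
$$
\omega_1(h)\leq\sum_{i\geq0}2^{-i-1}\omega(\mu;2^ih)\leq\frac{Ch^\gamma}{2-2^\gamma}\ .
$$
This proves i).

Now let $\mu$ be the Cantor distribution with ratio $r=2^{-1/\gamma}$. For each $m\geq1$, it is carried by $2^m$ intervals of length $r^m$ and mass $2^{-m}=r^{m\gamma}$, separated by gaps of length at least $(1-2r)r^{m-1}$. An interval shorter than $(1-2r)r^{m-1}$ therefore has mass at most $r^{m\gamma}$. So $\ff$ and $\Psi$ are $\gamma$-H\"older, and the upper bound in ii) follows.

For the lower bound, note that $\ff$ is constant on $[r,1-r]$ and that $\mu([r-r^m,r])=r^{m\gamma}$ for all $m\geq1$. Hence $\mu((r-s,r])\geq s^\gamma/2$ for $0<s\leq r$. Choose $u_0\in(0,\pi)$ with $\sin^2(u_0/2)=r$, and put $s(h):=r-\sin^2((u_0-h)/2)$. For all small $h>0$,
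$$
|\Psi(u_0+h)-2\Psi(u_0)+\Psi(u_0-h)|=\mu\big((r-s(h),r]\big)\geq\frac12s(h)^\gamma\ ,
$$
and $s(h)/h\to\sqrt{V(r)}>0$ as $h\downarrow0$. Since $\omega(\mu;\cdot)$ is non-decreasing, there is $c>0$ such that $\omega(\mu;t)\geq ct^\gamma$ for all $t\in(0,1]$. Theorem \ref{thm:twosided} then gives $\ud_K(\mu_n;\mu)\geq cn^{-\gamma/2}/3302$ for all $n$. The classical Cantor function corresponds to $r=1/3$ and $\gamma=\log2/\log3$.

Finally, for the uniform distribution on $[0,1/2]$, the function $\Psi$ is Lipschitz. Its second difference at $u=\pi/2$ with step $h\in(0,1]$ has absolute value $\sin h$. Hence $\omega(\mu;n^{-1/2})\asymp n^{-1/2}$, and Theorem \ref{thm:twosided} applies once more. \qed

\begin{thebibliography}{99}

\bibitem{ACM} Adell, J.A. and C\'ardenas-Morales, D. (2024). Strong converse inequalities for Bernstein polynomials with explicit asymptotic constants. arXiv:2409.03382.

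\bibitem{AdC} Adell, J.A. and de la Cal, J. (1994). Approximating gamma distributions by normalized negative binomial distributions. \emph{J. Appl. Probab.} \textbf{31}, 391--400.

\bibitem{AS} Adell, J.A. and Sang\"uesa, C. (1999). A strong converse inequality for gamma-type operators. \emph{Constr. Approx.} \textbf{15}, 537--551.

\bibitem{ald} Aldous, D.J. (1985). Exchangeability and related topics. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIII}, Lecture Notes in Math. \textbf{1117}, 1--198. Springer, Berlin.

\bibitem{DL} DeVore, R.A. and Lorentz, G.G. (1993). \emph{Constructive Approximation}. Springer, Berlin.

\bibitem{DiaF} Diaconis, P. and Freedman, D. (2004). The Markov moment problem and de Finetti's theorem: Part I. \emph{Math. Z.} \textbf{247}, 183--199.

\bibitem{DZ} Diaconis, P. and Zabell, S. (1991). Closed form summation for classical distributions: variations on a theme of de Moivre. \emph{Statist. Sci.} \textbf{6}, 284--302.

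\bibitem{DI} Ditzian, Z. and Ivanov, K.G. (1993). Strong converse inequalities. \emph{J. Anal. Math.} \textbf{61}, 61--111.

\bibitem{DF} Dolera, E. and Favaro, S. (2020). Rates of convergence in de Finetti's representation theorem, and Hausdorff moment problem. \emph{Bernoulli} \textbf{26}, 1294--1322. arXiv:1802.02244.

\bibitem{GR} Goldstein, L. and Reinert, G. (2013). Stein's method for the Beta distribution and the P\'olya--Eggenberger urn. \emph{J. Appl. Probab.} \textbf{50}, 1187--1205.

\bibitem{GZ} Gonska, H.H. and Zhou, X.-L. (1995). The strong converse inequality for Bernstein--Kantorovich operators. \emph{Comput. Math. Appl.} \textbf{30}, 103--128.

\bibitem{Jan} Janson, S. (2020). Rate of convergence for traditional P\'olya urns. \emph{J. Appl. Probab.} \textbf{57}, 1029--1044. arXiv:1911.09569.

\bibitem{KZ} Knoop, H.-B. and Zhou, X.-L. (1994). The lower estimate for linear positive operators, II. \emph{Results Math.} \textbf{25}, 315--330.

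\bibitem{MPS} Mijoule, G., Peccati, G. and Swan, Y. (2016). On the rate of convergence in de Finetti's representation theorem. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{13}, 1165--1187.

\bibitem{Mna} Mnatsakanov, R.M. (2008). Hausdorff moment problem: reconstruction of distributions. \emph{Statist. Probab. Lett.} \textbf{78}, 1612--1618.

\bibitem{San} Sang\"uesa, C. (2002). Lower estimates for centered Bernstein-type operators. \emph{Constr. Approx.} \textbf{18}, 145--159.

\bibitem{Tot} Totik, V. (1994). Approximation by Bernstein polynomials. \emph{Amer. J. Math.} \textbf{116}, 995--1018.

\end{thebibliography}

\end{document}
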